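\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Xin}{X^{\rm i}}
\newcommand{\Xb}{X^{\rm b}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stabilisation of Meshless Finite Difference Methods]{Stabilisation and Convergence of High-Order Meshless Finite Difference Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
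Meshless finite difference methods attain any order of consistency on scattered nodes, but beyond second order there has been no general stability theory for the resulting square, non-symmetric systems. We show that with nearest-neighbour stencils of any fixed size these systems can be singular, however the weights are computed.

We then prove that one explicit higher-gradient penalty makes every consistent scheme stable on every quasi-uniform node set. The system stays square, the stencils stay bounded and the order is unchanged. This gives convergence of arbitrary order for Dirichlet and Neumann problems on smooth domains, in the maximum norm in 2D and 3D. We also treat parabolic problems and, with a different penalty, periodic symmetric hyperbolic systems.
\end{abstract}

\maketitle

\section{Introduction}
A meshless finite difference method replaces a differential operator, at each point of a scattered node set, by a weighted sum of nearby values that is exact for polynomials of a given degree. The weights may come from least squares fits, as in the generalised finite difference method \cite{Jensen,LO} and in generalised moving least squares \cite{MSD}, or from radial basis functions (RBF-FD) \cite{FF}. Such schemes have been in use for more than fifty years.

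Their truncation error is well understood \cite{DS,MSD}. To conclude convergence one also needs a uniform bound on the inverse of the system matrix, and this is a long-standing open problem. The matrix has no symmetry, sign pattern or translation invariance. The error analysis in \cite{Schaback} therefore computes the stability constant separately for each node set.

The positive results known to us are of three kinds. Stencils of positive type obey a maximum principle \cite{DKL,Seibold,YT}, but a formula of this type at $x$ cannot be exact for $y\mapsto|y-x|^4$, so its order is at most two. High-order bounds are available when the square system is replaced by an overdetermined least squares problem \cite{Davydov,TLH}. Finally, there are results for particular kernel-based matrices on spheres, with stencils that grow as the nodes are refined \cite{EHNRW}. For transport problems, RBF-FD is routinely stabilised by hyperviscosity, whose strength is chosen by experiment or from a model analysis \cite{FL,SF}. We know of no stability theorem for square systems of arbitrary order, with bounded stencils, on general quasi-uniform nodes.

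Here we prove such a theorem. The idea is taken from Ortner, Shapeev and Zhang \cite{OSZ}, who study atomistic-to-continuum couplings. They observe that consistency forces a one-dimensional coupled operator to equal the continuum operator plus strain gradient terms. A strain gradient penalty on the interface then restores stability at no cost in the order of consistency. We view a scattered node set as consisting entirely of interface.

After an example which shows that some modification is necessary (\S\ref{sec:instab}), we introduce the penalty (\S\ref{sec:method}) and derive the corresponding representation (\S\ref{sec:rep}). As in the two-dimensional part of \cite{OSZ}, a mixed term remains that no fixed penalty can make positive. The new step is to absorb it by elliptic regularity, on the length scale created by the penalty (\S\ref{sec:reg}). This yields stability and convergence for elliptic problems (\S\ref{sec:main}) and parabolic problems (\S\ref{sec:spec}). In \S\ref{sec:hyp} we construct a provably stabilising hyperviscosity for hyperbolic systems.

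Two further ingredients have precedents. Stability in $H^2$ has replaced coercivity in the analysis of force-based atomistic couplings \cite{LM}. The penalty we use measures patchwise distance from polynomials, as does Burman's ghost penalty \cite{Burman}.

\section{A General Meshless Formulation}

\subsection{Notation and model problem}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with smooth boundary. We write $(\cdot,\cdot)_j$ and $\|\cdot\|_j$ for the inner product and norm of $H^j(\Omega)$, and use the index $\partial$ for $L^2(\partial\Omega)$. Functions may be complex valued, and balls $B(x,r)$ are closed. The space of polynomials of degree at most $m$ is $\PP_m$. We fix
\[
 m\ge2,\qquad k:=m+1>d/2 ;
\]
the second condition is automatic for $d\le5$.

For real coefficients that are smooth on $\overline\Omega$, with $\mathsf A$ symmetric and positive definite, let
\begin{gather*}
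 \cA\phi:=-\operatorname{div}(\mathsf A\nabla\phi)+b\cdot\nabla\phi+c\phi,\qquad
 \cB\phi:=\nu\cdot\mathsf A\nabla\phi,\\
 a(\phi,\chi):=(\mathsf A\nabla\phi,\nabla\chi)_0+(b\cdot\nabla\phi+c\phi,\chi)_0,
\end{gather*}
where $\nu$ is the outer normal. We consider $\cA U=f$ with either $U=g$ or $\cB U=g$ on $\partial\Omega$. Set $H:=H^1_0(\Omega)$ in the Dirichlet case, $H:=H^1(\Omega)$ in the Neumann case, and $\cV:=H\cap H^k(\Omega)$. We assume that $a$ is coercive on $H$; see Remark~\ref{rem:indef} for indefinite problems.

We use the classical regularity theorem \cite{LiMa}: if $w\in H$ and $a(w,\chi)=(G,\chi)_0$ for all $\chi\in H$, then
\begin{equation}\label{eq:reg}
 \|w\|_{j+2}\lesssim\|G\|_j,\qquad 0\le j\le k,
\end{equation}
and $\cB w=0$ in the Neumann case. We also use the interpolation and trace inequalities
\begin{equation}\label{eq:interp}
 t^j\|\chi\|_j\lesssim t^i\|\chi\|_i+t^n\|\chi\|_n\quad(t>0,\ i\le j\le n\le k),\qquad
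 \|\chi\|_\partial^2\lesssim\|\chi\|_0\|\chi\|_1 .
\end{equation}

\subsection{Nodes and difference formulas}
Fix $\Lambda\ge1$. The node set is $X=\Xin\cup\Xb$, with $\Xin\subset\Omega$ and $\Xb\subset\partial\Omega$. We assume that it is quasi-uniform:
\begin{itemize}
\item[(N)] Every point of $\Omega$ is within distance $h$ of $\Xin$, and every point of $\partial\Omega$ is within distance $h$ of $\Xb$. Distinct nodes are at least $h/\Lambda$ apart, and $\operatorname{dist}(\Xin,\partial\Omega)\ge h/\Lambda$.
\end{itemize}
A \emph{scheme of degree $m$} consists of formulas
\[
 A_hu(x)=\sum_{y\in X}a_{xy}u(y)\quad(x\in\Xin),\qquad
 B_hu(x)=\sum_{y\in X}b_{xy}u(y)\quad(x\in\Xb)
\]
with the following properties:
\begin{itemize}
\item[(W)] The weights vanish for $|x-y|>\Lambda h$, and $\sum_y|a_{xy}|\le\Lambda h^{-2}$, $\sum_y|b_{xy}|\le\Lambda h^{-1}$. For all $p\in\PP_m$ we have $A_hp=\cA p$ on $\Xin$ and $B_hp=\cB p$ on $\Xb$.
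\end{itemize}
In the Dirichlet case $B_h$ is not needed, and all terms containing it are omitted. Condition (W) is the usual hypothesis for a truncation error $O(h^{m-1})$. We assume nothing else about the origin of the weights.

Throughout, $h\le h_0$. The threshold $h_0$ and the constants hidden in $\lesssim$ and $\approx$ depend only on $\Omega$, the coefficients, $m$ and $\Lambda$.

For $x\in\Xin$, let $V_x\subset\Omega$ be its Voronoi cell with respect to $\Xin$. For $x\in\Xb$, let $V_x\subset\partial\Omega$ be its Voronoi cell with respect to $\Xb$. Their measures satisfy $\omega_x\approx h^d$ and $\omega_x\approx h^{d-1}$, respectively. For a nodal function $u$ we define $Iu:=u(x)$ on $V_x$, and
\[
 (u,v)_h:=(Iu,Iv)_0=\sum_{x\in\Xin}\omega_xu(x)\overline{v(x)},\qquad \|u\|_h^2:=(u,u)_h .
\]
Discrete operators act on continuous functions through their nodal values.

\subsection{Preliminary estimates}
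The following facts are standard in scattered data approximation \cite{Wendland}. Proofs are included in \S\ref{app:sampling}.

\begin{lemma}\label{lem:sampling}
There exists $\rho_0=\rho_0(d,m)\ge4$ such that
\begin{equation}\label{eq:norming}
 \max_{B(x,\rho_0h)}|p|\lesssim\max_{X\cap B(x,\rho_0h)}|p|
 \qquad\text{for all }x\in\overline\Omega,\ p\in\PP_m .
\end{equation}
Moreover, for all $\chi\in H^k(\Omega)$,
\begin{align}
 \|I\chi-\chi\|_0+h^{1/2}\|I\chi-\chi\|_\partial&\lesssim h\|\chi\|_1+h^k\|\chi\|_k,\label{eq:s0}\\
 \|IA_h\chi-\cA\chi\|_0&\lesssim h\|\chi\|_3+h^{k-2}\|\chi\|_k,\label{eq:sA}\\
 \|IB_h\chi-\cB\chi\|_\partial&\lesssim h^{1/2}\big(\|\chi\|_2+h^{k-2}\|\chi\|_k\big).\label{eq:sB}
\end{align}
\end{lemma}

By \eqref{eq:norming} and the Hahn--Banach theorem, schemes of degree $m$ exist on every node set satisfying (N), after $\Lambda$ has been enlarged if necessary.

\section{Instability of Nearest-Neighbour Schemes}\label{sec:instab}
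Instability can already be seen on a uniform one-dimensional grid. A least squares fit of a parabola to five points approximates $-u''$ with the weights $(-2,1,2,1,-2)/(7h^2)$. The symbol $2(1-\cos\xi)(3+4\cos\xi)/(7h^2)$ changes sign.

One might hope that a better recipe for the weights removes such effects. With the customary choice of stencils it cannot.

\begin{proposition}\label{prop:singular}
Let $\cA=-\Delta$ and $n\ge\dim\PP_m$. There exists $\Lambda$ such that, for all small $h$, there are a node set satisfying {\rm(N)} and a node $x_0\in\Xin$ with the following properties.
\begin{itemize}
\item[(i)] The $n$ nodes nearest to $x_0$, including $x_0$, form a scaled copy of a fixed set on which no non-zero element of $\PP_m$ vanishes.
\item[(ii)] If each row of a matrix uses only the $n$ nodes nearest to its own node, and the row of $x_0$ is exact on $\PP_m$, then the matrix is singular.
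\end{itemize}
\end{proposition}
\begin{proof}
Take $x_0\in\Omega$ as the origin and $h/2$ as the unit of length. Let $q(x):=x_1x_2^{m-1}-1$, and let $Z$ be the part of $\{q=0\}$ within distance $1/20$ of $(1,1,0,\dots,0)$.

If $p\in\PP_m$ vanishes on $Z$, then division in the variable $x_1$ shows that $q$ divides $x_2^Np$ for some $N$. Since $q$ is coprime to $x_2$, $p$ is a constant multiple of $q$. By linear algebra we can select $n-1$ points of $Z$ for which the same conclusion holds. As $q(0)\ne0$, these points and the origin form a set as in (i).

Place all other nodes in $\{|x|\ge3/2\}$, with a fixed spacing so small that every node except the origin has $n$ nodes within distance $1$. All these nodes are further than $1$ from the origin, so the origin belongs to no stencil but its own. In its own row, exactness for $q$ gives $a_{00}q(0)=-\Delta q(0)=0$. Hence the column of the origin is zero.
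\end{proof}

\section{Stabilising Elliptic and Parabolic Schemes}

\subsection{The stabilised method}\label{sec:method}
Let $\rho:=\rho_0+3$ and $X_x:=X\cap B(x,\rho h)$. For a nodal function $u$, let $p_x^u\in\PP_m$ be its unweighted least squares fit on $X_x$, which is unique by \eqref{eq:norming}. We define
\begin{equation}\label{eq:s}
 s(u,v):=h^{d-2k}\sum_{x\in X}\sum_{y\in X_x}(u-p^u_x)(y)\,\overline{(v-p^v_x)(y)},
 \qquad [u]^2:=s(u,u).
\end{equation}
This is a sum of squares of $k$th differences, the analogue of the strain gradient penalty of \cite{OSZ}. The associated operator is
\[
 Su(x):=\frac{h^{d-2}}{\omega_x}\sum_{y\in X_x}\big(u(x)-p_y^u(x)\big).
\]
For $\kappa\ge1$, the \emph{stabilised scheme} is
\begin{equation}\label{eq:scheme}
 (A_h+\kappa S)u=f\ \text{ on }\Xin,\qquad
 \begin{cases}u=g&\text{on }\Xb\quad\text{(Dirichlet)},\\
 (B_h+\kappa S)u=g&\text{on }\Xb\quad\text{(Neumann)}.\end{cases}
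\end{equation}

The operator $S$ annihilates $\PP_m$ and has stencil radius $2\rho h$. Its weights are $O(h^{-2})$ on $\Xin$ and $O(h^{-1})$ on $\Xb$. For fixed $\kappa$, \eqref{eq:scheme} is therefore again a meshless finite difference scheme of degree $m$, with one equation per node and a bounded number of entries per row.

The analysis uses the length $\ell$ and the small parameter $\theta$ given by
\[
 \ell:=\kappa^{1/(2m)}h,\qquad\theta:=h/\ell=\kappa^{-1/(2m)} .
\]
We always assume $\ell\le1$. Hidden constants do not depend on $\kappa$.

Least squares residuals are orthogonal to $\PP_m$, so $\kappa\sum_{x\in X}\omega_xSu(x)\overline{v(x)}=\ell^{2m}s(u,v)$. Summing the equations \eqref{eq:scheme} against $\omega_x\overline{\chi(x)}$, where $\chi\in\cV$, thus produces on the left-hand side the form
\[
 a_h(u,\chi):=(IA_hu,I\chi)_0+(IB_hu,I\chi)_\partial+\ell^{2m}s(u,\chi).
\]

We call a nodal function \emph{admissible} if it vanishes on $\Xb$ in the Dirichlet case. In the Neumann case every nodal function is admissible. The next lemma, proved in \S\ref{app:lift}, shows that $[\,\cdot\,]$ is a discrete $H^k$ seminorm.

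\begin{lemma}\label{lem:lift}
We have $[\chi]\lesssim\|\chi\|_k$ for all $\chi\in H^k(\Omega)$. Conversely, every admissible $u$ has a \emph{lifting} $\phi\in\cV$ such that
\begin{equation}\label{eq:lift}
 \phi=u\ \text{ on }X,\qquad\|\phi\|_k\lesssim[u]+\|\phi\|_0 .
\end{equation}
\end{lemma}

\subsection{The higher-gradient representation}\label{sec:rep}
We measure trial and test functions in different norms:
\[
 \tn\phi:=\|\phi\|_2+\ell^{k-2}\|\phi\|_k+\ell^{-1/2}\|\cB\phi\|_\partial,\qquad
 \|\chi\|_*^2:=\|\chi\|_0^2+\ell^{2k}\|\chi\|_k^2 .
\]
The boundary term in $\tn\phi$ is omitted in the Dirichlet case. From \eqref{eq:interp} and \eqref{eq:s0} we obtain
\begin{equation}\label{eq:test}
\begin{aligned}
 \|I\chi-\chi\|_0&\lesssim\theta\|\chi\|_*,&\qquad \|I\chi\|_0&\lesssim\|\chi\|_*,\\
 \|I\chi-\chi\|_\partial&\lesssim\theta^{1/2}\ell^{-1/2}\|\chi\|_*,&
 \|I\chi\|_\partial&\lesssim\ell^{-1/2}\|\chi\|_* .
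\end{aligned}
\end{equation}

\begin{lemma}\label{lem:rep}
For all $\phi,\chi\in\cV$,
\begin{equation}\label{eq:rep}
 a_h(\phi,\chi)=a(\phi,\chi)+\ell^{2m}s(\phi,\chi)+\delta(\phi,\chi),
 \qquad|\delta(\phi,\chi)|\lesssim\theta^{1/2}\tn\phi\,\|\chi\|_* .
\end{equation}
\end{lemma}
\begin{proof}
Green's formula gives $a(\phi,\chi)=(\cA\phi,\chi)_0+(\cB\phi,\chi)_\partial$, and hence
\begin{align*}
 \delta(\phi,\chi)&=(IA_h\phi-\cA\phi,I\chi)_0+(\cA\phi,I\chi-\chi)_0\\
 &\quad+(IB_h\phi-\cB\phi,I\chi)_\partial+(\cB\phi,I\chi-\chi)_\partial .
\end{align*}
The second line is absent in the Dirichlet case.

By \eqref{eq:interp} we have $\ell\|\phi\|_3\lesssim\tn\phi$. Since $k\ge3$, \eqref{eq:sA} gives $\|IA_h\phi-\cA\phi\|_0\lesssim\theta\tn\phi$. Also $\|\cA\phi\|_0\lesssim\tn\phi$. On the boundary, \eqref{eq:sB} gives $\|IB_h\phi-\cB\phi\|_\partial\lesssim\theta^{1/2}\ell^{1/2}\tn\phi$, and $\|\cB\phi\|_\partial\le\ell^{1/2}\tn\phi$ by definition. The result follows from \eqref{eq:test}.
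\end{proof}

\begin{remark}[Failure of coercivity]
The term $\delta$ pairs higher gradients of $\phi$ with undifferentiated values of $\chi$, and the penalty does not control such a product in the energy norm. For an illustration, take the three-point Laplacian on $(0,1)$ with $m=2$, and add $h^{-2}(u_j-3u_{j+1}+3u_{j+2}-u_{j+3})$ to the row of a node $x_j$ near $1/2$. Let $u$ be a fixed smooth bump, equal to $1$ near $1/2$, whose value at $x_j$ has been changed to $1+t$. Then $a_h(u,u)\le C+(t+C\kappa t^2)/h$. For every $\kappa$ this is negative when $t=-1/(2C\kappa)$ and $h$ is small.
\end{remark}

\subsection{A regularity estimate for the penalised form}\label{sec:reg}
The coefficients of $s$ vary irregularly from node to node, so we cannot differentiate the penalised equation. Instead, we compare its solution with that of a continuum problem whose right-hand side is smooth on the scale $\ell$. The parameter $z$ below is needed only in \S\ref{sec:spec}.

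\begin{lemma}\label{lem:reg}
Let $\Re z\ge0$ and $|z|\ell^2\le M$. Let $u$ be admissible, with lifting $\phi$, and suppose that
\begin{equation}\label{eq:hyp}
 \big|z(\phi,\chi)_0+a(\phi,\chi)+\ell^{2m}s(u,\chi)\big|\le R\|\chi\|_*
 \qquad\text{for all }\chi\in\cV .
\end{equation}
Then $\tn\phi+|z|\,\|\phi\|_0\lesssim R$, with a constant that may also depend on $M$.
\end{lemma}
\begin{proof}
\emph{1. The comparison function.} By the Riesz theorem there is $G\in\cV$ with $\|G\|_*\le R$ such that the functional in \eqref{eq:hyp} equals $(G,\chi)_0+\ell^{2k}(G,\chi)_k$. By \eqref{eq:interp}, $\|G\|_j\lesssim\ell^{-j}R$ for $0\le j\le k$. Let $w\in H$ solve
\[
 z(w,\chi)_0+a(w,\chi)=(G,\chi)_0\qquad\text{for all }\chi\in H .
\]
Choose $\chi=w$. The real part gives $\|w\|_1^2\lesssim R\|w\|_0$, and the full identity then gives $|z|\|w\|_0\lesssim R$. Consequently $|z|\|w\|_1\lesssim|z|^{1/2}R\lesssim\ell^{-1}R$.

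By \eqref{eq:reg} we have $\|w\|_{j+2}\lesssim\|G\|_j+|z|\|w\|_j$. Induction on $j$, starting from $j=0,1$, yields $w\in\cV$ and
\begin{equation}\label{eq:w}
 |z|\|w\|_0\lesssim R,\qquad\|w\|_{j+2}\lesssim\ell^{-j}R\quad(0\le j\le k-2).
\end{equation}

\emph{2. The energy estimate.} The difference $\psi:=\phi-w\in\cV$ satisfies
\begin{equation}\label{eq:psi}
 z(\psi,\chi)_0+a(\psi,\chi)+\ell^{2m}s(u,\chi)=\ell^{2k}(G,\chi)_k
 \qquad\text{for all }\chi\in\cV .
\end{equation}
Since $\psi=u-w$ on $X$, the choice $\chi=\psi$ gives
\begin{equation}\label{eq:energy}
 z\|\psi\|_0^2+a(\psi,\psi)+\ell^{2m}[u]^2=\ell^{2m}s(u,w)+\ell^{2k}(G,\psi)_k .
\end{equation}
Put $E^2:=\|\psi\|_1^2+\ell^{2m}[u]^2$, and recall that $k=m+1$. Lemma~\ref{lem:lift} and \eqref{eq:w} imply
\begin{equation}\label{eq:high}
 \ell^m[w]\lesssim\ell^m\|w\|_k\lesssim\ell R,\qquad
 \ell^m\|\psi\|_k\lesssim\ell^m\big([u]+\|\psi\|_0+\|w\|_k\big)\lesssim E+\ell R .
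\end{equation}
The right-hand side of \eqref{eq:energy} is therefore bounded by $C\ell R(E+\ell R)$. Taking real parts and using coercivity we find $E\lesssim\ell R$. Returning to \eqref{eq:energy}, we also find $|z|\|\psi\|_0^2\lesssim\ell^2R^2$, so that $|z|\|\psi\|_0\lesssim R$.

\emph{3. Conclusion.} We have shown $\|\psi\|_1\lesssim\ell R$, and \eqref{eq:high} gives $\|\psi\|_k\lesssim\ell^{2-k}R$. By \eqref{eq:interp}, $\|\psi\|_2\lesssim R$. In the Neumann case $\cB\phi=\cB\psi$, and the trace inequality gives $\|\cB\psi\|_\partial^2\lesssim\|\psi\|_1\|\psi\|_2\lesssim\ell R^2$. Adding the bounds \eqref{eq:w} for $w$ completes the proof.
\end{proof}

\subsection{Stability and convergence}\label{sec:main}

\begin{theorem}\label{th:main}
There exists $\kappa_0$, depending only on $\Omega$, the coefficients, $m$ and $\Lambda$, with the following property. For all nodes satisfying {\rm(N)}, all weights satisfying {\rm(W)}, and all $\kappa\ge\kappa_0$ with $\ell\le1$, the system \eqref{eq:scheme} is non-singular. Every admissible $u$, with lifting $\phi$, satisfies
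\begin{equation}\label{eq:infsup}
 \|u\|_h+\tn\phi\lesssim\sup_{0\ne\chi\in\cV}\frac{|a_h(u,\chi)|}{\|\chi\|_*}.
\end{equation}
In particular, an admissible solution of \eqref{eq:scheme} satisfies
\begin{equation}\label{eq:stab}
 \|u\|_h+\|\phi\|_2\lesssim\|f\|_h+\ell^{-1/2}\|Ig\|_\partial .
\end{equation}
If $d\le3$, then $\max_X|u|$ may be added to the left-hand sides of both estimates.
\end{theorem}
\begin{proof}
Let $R_0$ be the supremum in \eqref{eq:infsup}. By Lemma~\ref{lem:rep}, hypothesis \eqref{eq:hyp} holds with $z=0$ and $R=R_0+C\theta^{1/2}\tn\phi$. Lemma~\ref{lem:reg} then gives
\[
 \tn\phi\le C_0\big(R_0+\theta^{1/2}\tn\phi\big),
\]
where $C_0$ is independent of $\kappa$. Since $\theta^{1/2}=\kappa^{-1/(4m)}$, the last term is absorbed when $\kappa\ge\kappa_0:=(2C_0)^{4m}$.

Next, $\|u\|_h\lesssim\|\phi\|_*\lesssim\tn\phi$ by \eqref{eq:test}, and $\max_X|u|\lesssim\|\phi\|_2$ for $d\le3$ by the Sobolev embedding. A solution of \eqref{eq:scheme} satisfies $a_h(u,\chi)=(If,I\chi)_0+(Ig,I\chi)_\partial$, so \eqref{eq:stab} follows from \eqref{eq:test}. Finally, $f=0$ and $g=0$ imply $\phi=0$ and hence $u=0$. The system is square, so it is non-singular.
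\end{proof}

\begin{corollary}\label{cor:conv}
Under the conditions of Theorem~\ref{th:main}, let $U\in C^{m+1}(\overline\Omega)$ solve the Dirichlet or Neumann problem, and let $u$ solve \eqref{eq:scheme}. Then
\[
 \|u-U\|_h\lesssim\kappa^{1/2}h^{m-1}\|U\|_{C^{m+1}} .
\]
The same bound holds for the $H^2$ norm of the lifting of $u-U$ and, if $d\le3$, for $\max_X|u-U|$.
\end{corollary}
\begin{proof}
The nodal error is admissible, and
\[
 a_h(u-U,\chi)=\big(I(\cA U-A_hU),I\chi\big)_0+\big(I(\cB U-B_hU),I\chi\big)_\partial-\ell^{2m}s(U,\chi).
\]
By Taylor's theorem, (W), \eqref{eq:test} and Lemma~\ref{lem:lift}, the right-hand side is bounded by
\[
 C\big(h^{m-1}+h^m\ell^{-1/2}+\ell^{2m-k}\big)\|U\|_{C^{m+1}}\|\chi\|_* .
\]
Each term in the bracket is at most $\ell^{m-1}\le\kappa^{1/2}h^{m-1}$. Now apply \eqref{eq:infsup}.
\end{proof}

\begin{remark}[Indefinite problems]\label{rem:indef}
For sufficiently small $\ell$, Theorem~\ref{th:main} and Corollary~\ref{cor:conv} need only unique solvability of the continuous problem. Indeed, by G\aa rding's inequality $a+\lambda(\cdot,\cdot)_0$ is coercive for some $\lambda$. The solution operator $L^2\to H$ of the adjoint problem is compact. Approximating $\lambda$ times this operator by a finite-rank operator $T:L^2\to\cV$, we obtain $\Re a(\psi,\psi+T\psi)\gtrsim\|\psi\|_1^2$. Now test \eqref{eq:psi}, for $z=0$, with $\psi+T\psi$. The additional terms are bounded by $C(\ell^mE^2+\ell^kRE)$, so again $E\lesssim\ell R$. The rest of the argument is unchanged.
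\end{remark}

\subsection{The spectrum and parabolic problems}\label{sec:spec}
An invertible matrix may still have eigenvalues in the wrong half-plane, which would ruin a time-dependent computation. We now exclude this. Consider the Dirichlet case, and let $L:=A_h+\kappa S$ act on admissible functions, equipped with the norm $\|\cdot\|_h$.

\begin{theorem}\label{th:res}
After $\kappa_0$ has been increased if necessary, the conditions of Theorem~\ref{th:main} imply
\begin{equation}\label{eq:res}
 \|(z+L)^{-1}\|\lesssim(1+|z|)^{-1}\qquad\text{for all }\Re z\ge0 .
\end{equation}
Consequently $\|e^{-tL}\|\lesssim e^{-\gamma t}$ for $t\ge0$, with $\gamma>0$ independent of $h$, $\kappa$, the nodes and the weights.
\end{theorem}
\begin{proof}
Let $(z+L)u=f$, and let $\phi$ be the lifting of $u$.

\emph{1. Large $|z|$.} By \eqref{eq:lift} and \eqref{eq:test}, $\|\phi\|_*\lesssim\ell^k[u]+\|u\|_h+\theta\|\phi\|_*$. The last term is absorbed for small $\theta$. Using \eqref{eq:sA} and \eqref{eq:interp}, we deduce
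\[
 \|A_hu\|_h\lesssim\ell^{-2}\|\phi\|_*\lesssim\ell^{-2}\|u\|_h+\ell^{m-1}[u] .
\]
Hence $|(A_hu,u)_h|\le C_1\ell^{-2}\|u\|_h^2+\frac12\ell^{2m}[u]^2$. Since $\Re z\ge0$,
\[
 \tfrac12\big(|z|\|u\|_h^2+\ell^{2m}[u]^2\big)
 \le\big|z\|u\|_h^2+\ell^{2m}[u]^2\big|
 \le\|f\|_h\|u\|_h+|(A_hu,u)_h| .
\]
Thus $|z|\|u\|_h\le4\|f\|_h$ whenever $|z|\ell^2\ge M:=\max\{1,4C_1\}$.

\emph{2. The range $|z|\ell^2\le M$.} Put $N:=\tn\phi+|z|\|\phi\|_0$. By \eqref{eq:interp}, $|z|^{1/2}\|\phi\|_1\lesssim N$, so \eqref{eq:s0} gives
\[
 |z|\,\|I\phi-\phi\|_0\lesssim h|z|^{1/2}N+|z|h^k\ell^{2-k}N\lesssim\theta N .
\]
Together with \eqref{eq:test} this shows that $|z|\,|(u,\chi)_h-(\phi,\chi)_0|\lesssim\theta N\|\chi\|_*$. By Lemma~\ref{lem:rep}, \eqref{eq:hyp} holds with $R=C(\|f\|_h+\theta^{1/2}N)$. For small $\theta$, Lemma~\ref{lem:reg} yields $N\lesssim\|f\|_h$. Since $(1+|z|)\|u\|_h\lesssim N$, this proves \eqref{eq:res}.

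A Neumann series extends \eqref{eq:res} to a region $\Re z\ge-2\gamma(1+|\operatorname{Im}z|)$. The bound for $e^{-tL}$ then follows from the usual contour integral for sectorial operators \cite[\S2.5]{Pazy}.
\end{proof}

For a smooth solution of $\partial_tU+\cA U=f$ with Dirichlet data, the truncation error of the stabilised scheme is $O(\kappa h^{m-1})$ at every interior node. With exact nodal initial and boundary values, Duhamel's formula therefore gives
\[
 \|u(t)-U(t)\|_h\lesssim\kappa h^{m-1}\sup_{t'\le t}\|U(t')\|_{C^{m+1}}\qquad\text{for all }t\ge0 .
\]

\section{Stabilising Hyperbolic Schemes}\label{sec:hyp}

\subsection{Formulation}
We now replace $\Omega$ by the torus $\R^d/\mathbb Z^d$, so that $X=\Xin$, and consider
\[
 \partial_tU+\cP U=f,\qquad\cP=\sum_{j=1}^d\mathsf M_j(x)\partial_j+\mathsf M_0(x).
\]
The matrices are real and smooth, and $\mathsf M_1,\dots,\mathsf M_d$ are symmetric. Integration by parts gives
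\begin{equation}\label{eq:sym}
 |\Re(\cP w,w)_j|\lesssim\|w\|_j^2,\qquad0\le j\le k .
\end{equation}

Let $m>d/2$ be odd, so that $k=m+1$ is even. Let $P_h$ be any difference operator that agrees with $\cP$ on $\PP_m$, has stencil radius at most $\Lambda h$, and has absolute row sums at most $\Lambda/h$. Define $Qu:=p_x^u$ on $V_x$. By \eqref{eq:norming} and the Bramble--Hilbert lemma on the balls $B(x,Ch)$,
\begin{equation}\label{eq:Q}
 h\|P_h\|\lesssim1,\qquad\|Qu\|_0\lesssim\|u\|_h,\qquad
 \|Qw-w\|_0+h\|P_hw-\cP w\|_h\lesssim h^k\|w\|_k .
\end{equation}
The condition $m>d/2$ makes point values of $\nabla w$ continuous on $H^k$.

We want a stabilisation of norm $O(h^{-1})$, the same size as $P_h$. The penalty \eqref{eq:s} is then too weak. On a uniform grid, $P_h$ may amplify the frequency $\xi$ at the rate $h^{-1}|h\xi|^k$, whereas the penalty damps it only at the rate $\kappa h^{-1}|h\xi|^{2k}$. We therefore use a higher-gradient term of order $k$.

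Let $\eta\in C_c^\infty(\R^d)$ be an even probability density. Define $K\in C_c^\infty(\R^d)$ by $\hat K:=1-(1-\hat\eta)^{k/2}$, and set $K_\ell:=\ell^{-d}K(\cdot/\ell)$. Since $1-\hat\eta(\xi)\approx\min\{|\xi|^2,1\}$,
\begin{equation}\label{eq:K}
 1-\hat K(\ell\xi)\approx\frac{y}{1+y},\qquad|\hat K(\ell\xi)|\lesssim\frac1{1+y},
 \qquad\text{where }y:=|\ell\xi|^k .
\end{equation}
In this section $\theta$ and $\kappa$ are independent parameters, $\ell:=h/\theta$ and $\sigma:=\kappa/h$. The stabilised scheme is
\begin{equation}\label{eq:hscheme}
 u'+P_hu+\sigma\big(u-K_\ell*Qu\big)=f\qquad\text{on }X .
\end{equation}
For fixed $\theta$ and $\kappa$, the added term has bounded stencils and norm $O(h^{-1})$, and it annihilates $\PP_m$.

\subsection{Stability and convergence}

\begin{theorem}\label{th:hyp}
There exist $\theta_0\in(0,1]$ and $C$, depending only on $\cP$, $m$, $\Lambda$ and $\eta$, with the following property. If
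\[
 \theta\le\theta_0,\qquad\kappa\ge\max\{1,2h\|P_h\|\},\qquad\sigma\ell^k\le1,
\]
then every solution of \eqref{eq:hscheme} satisfies
\begin{equation}\label{eq:hstab}
 \|u(t)\|_h^2\le Ce^{Ct}\Big(\sigma\|u(0)\|_h^2+\int_0^t\|f\|_h^2\,{\rm d}t'\Big).
\end{equation}
In particular, for fixed $\theta$ and $\kappa$, a smooth solution $U$ and $u(0)=U(0)|_X$, we have $\|u(t)-U(t)\|_h=O(h^m)$ on bounded time intervals.
\end{theorem}
\begin{proof}
In the spirit of Nystr\"om interpolation, we split $u$ into a smooth function and a strongly damped remainder. Let $w$ solve
\[
 \partial_tw+\cP w+\sigma w=\sigma K_\ell*Qu,\qquad w(0)=0,
\]
on the whole torus, and set $r:=u-w|_X$. Note that $w$ is smooth in space, and that $\sigma\ge1$ and $\ell\le1$.

\emph{1. The remainder.} Subtraction gives $r'+P_hr+\sigma r=f+(\cP w-P_hw)$ on $X$. We test with $r$ and use $\|P_h\|\le\sigma/2$, $\sigma h\ge1$ and \eqref{eq:Q}, to obtain
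\begin{equation}\label{eq:r}
 \frac{\rm d}{{\rm d}t}\,\sigma\|r\|_h^2+\tfrac12\sigma^2\|r\|_h^2
 \lesssim\|f\|_h^2+\sigma^2h^{2k}\|w\|_k^2 .
\end{equation}

\emph{2. The smooth part.} We rewrite the equation for $w$ as
\[
 \partial_tw+\cP w+\sigma(w-K_\ell*w)=K_\ell*G,\qquad G:=\sigma(Qr+Qw-w).
\]
Consider the energy
\[
 \mathcal E:=\|w\|_0^2+\sigma\ell^k\|w\|_{k/2}^2+\sigma\ell^{2k}\|w\|_k^2
 =\sum_\xi\mu(\xi)|\hat w(\xi)|^2 .
\]
Since $\sigma\ell^k\le1$, its weight satisfies $\mu\approx1+\sigma y(1+y)$. By \eqref{eq:K},
\[
 \sigma\mu\,\big(1-\hat K(\ell\xi)\big)\gtrsim\sigma^2y^2,\qquad
 \mu\,|\hat K(\ell\xi)|\lesssim1+\sigma y .
\]
Together with \eqref{eq:sym} this gives, for some $c_1>0$,
\[
 \mathcal E'+c_1\sum_\xi\sigma^2y^2|\hat w|^2\lesssim\mathcal E+\sum_\xi(1+\sigma y)|\hat G||\hat w| .
\]
We apply Young's inequality and the bound $\sigma^2\ell^{2k}\|w\|_k^2\lesssim\sum_\xi(1+\sigma^2y^2)|\hat w|^2$, and we estimate $G$ by \eqref{eq:Q}. For some $c_2>0$ the result is
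\begin{equation}\label{eq:E}
 \mathcal E'+c_2\sigma^2\ell^{2k}\|w\|_k^2
 \lesssim\mathcal E+\sigma^2\|r\|_h^2+\sigma^2h^{2k}\|w\|_k^2 .
\end{equation}

\emph{3. Conclusion.} Add to \eqref{eq:E} a fixed multiple $C_2$ of \eqref{eq:r}, large enough to absorb $\sigma^2\|r\|_h^2$. Since $h=\theta\ell$, the terms $\sigma^2h^{2k}\|w\|_k^2$ are absorbed when $\theta_0$ is small. Hence $\mathcal F:=\mathcal E+C_2\sigma\|r\|_h^2$ satisfies $\mathcal F'\lesssim\mathcal F+\|f\|_h^2$, with $\mathcal F(0)=C_2\sigma\|u(0)\|_h^2$. By \eqref{eq:s0},
\[
 \|u\|_h\lesssim\|r\|_h+\|w\|_0+h^k\|w\|_k\lesssim\mathcal F^{1/2},
\]
and Gronwall's lemma gives \eqref{eq:hstab}.

Finally, $K_\ell$ and $Q$ reproduce $\PP_m$, so a smooth solution has truncation error $O(h^m+\sigma\ell^k)=O(h^m)$. Applying \eqref{eq:hstab} to $u-U$ proves the last assertion.
\end{proof}

\begin{remark}
Estimate \eqref{eq:hstab} bounds the growth rates of all discrete eigenmodes independently of $h$, and it is uniform with respect to the forcing. For rough initial data it loses a factor $h^{-1/2}$. We do not know whether this factor can be removed. It does not affect the convergence rate stated above.
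\end{remark}

\section{Conclusion}
Polynomial exactness alone does not make a meshless finite difference scheme stable. It does imply that the scheme differs from the differential operator only by higher-gradient terms, and a fixed higher-gradient penalty makes these terms a small perturbation. As a result, every quasi-uniform node set carries stable, square, sparse schemes of every order, and any given consistent scheme can be turned into one.

Several questions remain. We have not determined useful numerical values of $\rho_0$, $\kappa_0$ and $\theta_0$, and we report no computations. The elliptic proof uses $H^2$ regularity and so does not cover re-entrant corners. The hyperbolic result does not include boundaries.

\appendix
\section{Appendices}

\subsection{Proof of Lemma~\ref{lem:sampling}}\label{app:sampling}
\emph{Proof of \eqref{eq:norming}.} For small $h$, the set $\overline\Omega\cap B(x,\rho_0h)$ contains a ball $D$ of radius $\rho_0h/2$. Let $D'$ be the concentric ball of half that radius. By equivalence of norms on $\PP_m$,
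\[
 \max_{B(x,\rho_0h)}\big(|p|+\rho_0h|\nabla p|\big)\le C(d,m)\max_{D'}|p| .
\]
Each point of $D'$ is within distance $h$ of a node in $D$. Hence $\max_{D'}|p|\le\max_{X\cap D}|p|+C\rho_0^{-1}\max_{D'}|p|$, and it suffices to take $\rho_0\ge\max\{4,2C\}$.

\emph{Proof of \eqref{eq:s0}--\eqref{eq:sB}.} Extend $\chi$ to $\R^d$ by an operator that is bounded on $H^j$ for all $j\le k$. Fix a node $x$, let $D:=B(x,2\Lambda h)$, and write $\|\cdot\|_D$ for the norm of $L^2(D)$. For $n\in\{1,2,3\}$, the Bramble--Hilbert lemma and the scaled Sobolev inequality \cite{BS} provide $p\in\PP_{n-1}$ such that
\begin{equation}\label{eq:BH}
 \sum_{j\le n}h^j\|\nabla^j(\chi-p)\|_D\lesssim h^n\|\nabla^n\chi\|_D,\qquad
 h^{d/2}\max_D|\chi-p|\lesssim T_n:=\sum_{j=n}^kh^j\|\nabla^j\chi\|_D .
\end{equation}

For $n=1$, the $L^2(V_x)$ norm of $\chi(x)-\chi$ is $\lesssim T_1$ if $x\in\Xin$, and $\lesssim h^{-1/2}T_1$ if $x\in\Xb$.

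For $n=3$ and $x\in\Xin$, exactness on $\PP_2$ gives
\[
 A_h\chi(x)-\cA\chi=A_h(\chi-p)(x)-\cA(\chi-p)+\big(\cA p(x)-\cA p\big).
\]
By (W) and \eqref{eq:BH}, the first two terms are $\lesssim h^{-2}T_3$ in $L^2(V_x)$. Since $\nabla^3p=0$ and the coefficients are smooth, the last term is $\lesssim h\|p\|_{H^2(D)}\lesssim h\|\chi\|_{H^3(D)}$.

For $n=2$ and $x\in\Xb$ we use the same decomposition with $B_h$ and $\cB$. By (W), \eqref{eq:BH} and the scaled trace inequality, the first two terms are $\lesssim h^{-3/2}T_2$ in $L^2(V_x)$. The last is $\lesssim h^{1/2}\|\chi\|_{H^2(D)}$.

The balls $D$ have bounded overlap. Squaring, summing over $x$, and removing the intermediate derivatives by \eqref{eq:interp}, we obtain the three estimates.\qed

\subsection{Proof of Lemma~\ref{lem:lift}}\label{app:lift}
The bound $[\chi]\lesssim\|\chi\|_k$ follows from \eqref{eq:BH} with $n=k$ on the balls $B(x,\rho h)$. It remains to construct the lifting. Let $r_x$ be the Euclidean norm of $(u-p_x^u)|_{X_x}$, and let $r_x^*$ be the sum of $r_y$ over the nodes $y$ with $|y-x|\le3h$. Then $h^{d-2k}\sum_x(r_x^*)^2\lesssim[u]^2$.

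\emph{1. Interpolation.} Take a smooth partition of unity $(\vartheta_y)_{y\in X}$ on $\overline\Omega$ with $\operatorname{supp}\vartheta_y\subset B(y,2h)$ and $|\nabla^j\vartheta_y|\lesssim h^{-j}$. Set $\phi_1:=\sum_y\vartheta_yp_y^u$.

If $|y-x|\le3h$, then both $X_x$ and $X_y$ contain $X\cap B(x,\rho_0h)$. By \eqref{eq:norming}, $|\nabla^j(p_y^u-p_x^u)|\lesssim h^{-j}(r_x+r_y)$ on $B(x,h)$. Writing $\phi_1-p_x^u=\sum_y\vartheta_y(p^u_y-p^u_x)$, we deduce
\[
 |\nabla^k\phi_1|\lesssim h^{-k}r_x^*\ \text{ on }\overline\Omega\cap B(x,h),\qquad
 |u(x)-\phi_1(x)|\lesssim r_x^* .
\]
Let $\beta_x$ be a scaled smooth bump, supported in $B(x,h/(2\Lambda))$, with $\beta_x(x)=1$. Then $\phi_0:=\phi_1+\sum_x(u(x)-\phi_1(x))\beta_x$ interpolates $u$, and
\begin{equation}\label{eq:phi0}
 \|\nabla^k\phi_0\|_0+h^{1/2}\|\nabla^k\phi_0\|_\partial\lesssim[u].
\end{equation}
In particular $\|\phi_0\|_k\lesssim J:=[u]+\|\phi_0\|_0$. In the Neumann case we take $\phi:=\phi_0$.

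\emph{2. The Dirichlet condition.} Let $\tau:=\phi_0|_{\partial\Omega}$. By \eqref{eq:phi0} and the trace theorem, $\|\tau\|_{H^k(\partial\Omega)}\lesssim h^{-1/2}J$. Since $\tau$ vanishes on $\Xb$, the case $n=1$ of \eqref{eq:BH}, applied in boundary charts, gives
\[
 \|\tau\|_\partial\lesssim h\|\tau\|_{H^1(\partial\Omega)}+h^k\|\tau\|_{H^k(\partial\Omega)} .
\]
By interpolation and Young's inequality, the first term on the right can be absorbed at the cost of enlarging the constant in the second. A further interpolation gives the familiar bound for functions with scattered zeros (cf.\ \cite{Wendland}),
\[
 \|\tau\|_{H^j(\partial\Omega)}\lesssim h^{k-j}\|\tau\|_{H^k(\partial\Omega)}\lesssim h^{k-j-1/2}J,\qquad0\le j\le k .
\]

Let $\pi$ be the nearest-point projection onto $\partial\Omega$, and fix $\alpha\in C_c^\infty([0,1))$ with $\alpha(0)=1$. Define
\[
 \zeta(x):=\alpha\big(\Lambda\operatorname{dist}(x,\partial\Omega)/h\big)\,\tau(\pi(x)).
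\]
Then $\zeta=\tau$ on $\partial\Omega$, and $\zeta=0$ on $X$ by (N). In normal coordinates we find
\[
 \|\zeta\|_i\lesssim\sum_{j\le i}h^{1/2-(i-j)}\|\tau\|_{H^j(\partial\Omega)}\lesssim h^{k-i}J,\qquad0\le i\le k .
\]
Thus $\phi:=\phi_0-\zeta$ belongs to $\cV$, interpolates $u$, and satisfies $\|\phi\|_k\lesssim J$. Finally, $J\le[u]+\|\phi\|_0+Ch^kJ$, so $J\lesssim[u]+\|\phi\|_0$ for small $h$. This proves \eqref{eq:lift}.\qed

\begin{thebibliography}{99}

\bibitem{BS} S.~C. Brenner and L.~R. Scott. \emph{The Mathematical Theory of Finite Element Methods}. Springer, third edition, 2008.

\bibitem{Burman} E.~Burman. Ghost penalty. \emph{C. R. Math. Acad. Sci. Paris}, 348, 2010.

\bibitem{Davydov} O.~Davydov. Error bounds for a least squares meshless finite difference method on closed manifolds. \emph{Adv. Comput. Math.}, 49, 2023.

\bibitem{DS} O.~Davydov and R.~Schaback. Minimal numerical differentiation formulas. \emph{Numer. Math.}, 140, 2018.

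\bibitem{DKL} L.~Demkowicz, A.~Karafiat, and T.~Liszka. On some convergence results for FDM with irregular mesh. \emph{Comput. Methods Appl. Mech. Engrg.}, 42, 1984.

\bibitem{EHNRW} W.~Erb, T.~Hangelbroek, F.~J. Narcowich, C.~Rieger, and J.~D. Ward. Highly localized RBF Lagrange functions for finite difference methods on spheres. \emph{BIT}, 64, 2024.

\bibitem{FF} B.~Fornberg and N.~Flyer. Solving PDEs with radial basis functions. \emph{Acta Numer.}, 24, 2015.

\bibitem{FL} B.~Fornberg and E.~Lehto. Stabilization of RBF-generated finite difference methods for convective PDEs. \emph{J. Comput. Phys.}, 230, 2011.

\bibitem{Jensen} P.~S. Jensen. Finite difference techniques for variable grids. \emph{Comput. Struct.}, 2, 1972.

\bibitem{LiMa} J.-L. Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}. Springer, 1972.

\bibitem{LO} T.~Liszka and J.~Orkisz. The finite difference method at arbitrary irregular grids and its application in applied mechanics. \emph{Comput. Struct.}, 11, 1980.

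\bibitem{LM} J.~Lu and P.~Ming. Stability of a force-based hybrid method with planar sharp interface. arXiv:1212.3643.

\bibitem{MSD} D.~Mirzaei, R.~Schaback, and M.~Dehghan. On generalized moving least squares and diffuse derivatives. \emph{IMA J. Numer. Anal.}, 32, 2012.

\bibitem{OSZ} C.~Ortner, A.~V. Shapeev, and L.~Zhang. (In-)stability and stabilisation of QNL-type atomistic-to-continuum coupling methods. arXiv:1308.3894.

\bibitem{Pazy} A.~Pazy. \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, 1983.

\bibitem{Schaback} R.~Schaback. Error analysis of nodal meshless methods. In \emph{Meshfree Methods for Partial Differential Equations VIII}. Springer, 2017.

\bibitem{Seibold} B.~Seibold. Minimal positive stencils in meshfree finite difference methods for the Poisson equation. \emph{Comput. Methods Appl. Mech. Engrg.}, 198, 2008.

\bibitem{SF} V.~Shankar and A.~L. Fogelson. Hyperviscosity-based stabilization for radial basis function-finite difference (RBF-FD) discretizations of advection--diffusion equations. \emph{J. Comput. Phys.}, 372, 2018.

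\bibitem{TLH} I.~Tominec, E.~Larsson, and A.~Heryudono. A least squares radial basis function finite difference method with improved stability properties. \emph{SIAM J. Sci. Comput.}, 43, 2021.

\bibitem{Wendland} H.~Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2005.

\bibitem{YT} Q.~Ye and X.~Tian. Monotone meshfree methods for linear elliptic equations in non-divergence form via nonlocal relaxation. \emph{J. Sci. Comput.}, 96, 2023.

\end{thebibliography}

\end{document}
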